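# A short proof of the Huneke–Katzman–Sharp–Yao theorem on Frobenius test exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the parameter ideals of a generalized Cohen–Macaulay local ring $R$ of characteristic $p$ have a uniform Frobenius test exponent. The point is that, when the residue field is perfect, one power of Frobenius kills all the lower local cohomology of the single module $R_{\rm perf}/R_{\rm red}$. As a complement, we show that the test exponent is at most the sum of the Hartshorne–Speiser–Lyubeznik numbers of the local cohomology modules of $R$.

## 1. Introduction

Throughout, $(R,\mathfrak m,k)$ is a Noetherian local ring of prime characteristic $p$ and dimension $d>0$. The Frobenius closure of an ideal $\mathfrak a$ is
$$\mathfrak a^F=\{y\in R: y^{p^e}\in\mathfrak a^{[p^e]}\text{ for some }e\}.$$
The ring is *generalized Cohen–Macaulay* if $H^j_{\mathfrak m}(R)$ has finite length for all $j<d$. We give a new proof of the main theorem of [HKSY].

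**Theorem A** (Huneke–Katzman–Sharp–Yao). *If $R$ is generalized Cohen–Macaulay, there is a power $Q$ of $p$ such that $(\mathfrak q^F)^{[Q]}=\mathfrak q^{[Q]}$ for every ideal $\mathfrak q$ generated by all or part of a system of parameters.*

Write $\operatorname{Fte}(R)$ for the least $e$ such that $Q=p^e$ has this property.

A *Frobenius action* on an $R$-module $M$ is an additive map $F:M\to M$ with $F(rm)=r^pF(m)$. Put $0^F_M=\bigcup_e\ker F^e$. Beyond textbook commutative algebra we use one result. It is also used in all the proofs discussed below, even for Cohen–Macaulay rings.

**HSL theorem** ([HS, Proposition 1.11], [L, Proposition 4.4]; see [Sh] for a short proof). *If $M$ is an Artinian $R$-module with a Frobenius action, then $F^h(0^F_M)=0$ for some $h\ge0$.*

Let $h_j$ be the least such $h$ for $M=H^j_{\mathfrak m}(R)$.

### Previous work

Katzman and Sharp [KS] proved the Cohen–Macaulay case. The original proof of Theorem A uses unconditioned strong $d$-sequences, theorems of Goto and Yamagishi, and modules of generalized fractions.

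The simplest earlier proof I know is Quy's [Q]. It quotes the theorem that a uniform power of every system of parameters is standard. It then uses filter regular sequences to control, by induction, relative Frobenius actions on all the modules $H^j_{\mathfrak m}(R/(x_1,\dots,x_i))$ with $i+j\le d$. If $n_0\ge1$ and $\mathfrak m^{n_0}H^j_{\mathfrak m}(R)=0$ for $j<d$, it gives
$$\operatorname{Fte}(R)\le\lceil\log_p 2n_0\rceil+\sum_{j=0}^d\binom dj h_j .$$

Maddox [Mad] replaced standardness by a second induction. He obtained a bound of the same shape for *generalized weakly $F$-nilpotent* rings, those for which $H^j_{\mathfrak m}(R)/0^F$ has finite length for all $j<d$.

For generalized Cohen–Macaulay rings, Huong and Quy [HQ2] recently gave the bound $\lceil\log_p2n_0\rceil+\max_jh_j$. They use standard sequences, a splitting theorem for local cohomology, and a length formula for limit closures. For every local ring, $\operatorname{Fte}(R)\ge\max_j h_j$ [HQ1]. See [MM] for a survey.

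### What is new

The main contribution is the proof of Theorem A in Section 2. After extending the residue field, put $N=R_{\rm perf}/R_{\rm red}$. The argument is:

1. A power of Frobenius kills $H^j_{\mathfrak m}(N)$ for $j<d$.
2. Hence a fixed power kills the first Koszul homology of every system of parameters on $N$.
3. That Koszul homology maps onto $\mathfrak q^F/\mathfrak q$, computed in $R_{\rm red}$.

The proof uses none of the structure theory of generalized Cohen–Macaulay rings. In particular, it needs no standard parameters, $d$-sequences, filter regular sequences or limit closures. It also needs no local cohomology of the quotients $R/(x_1,\dots,x_i)$. The hypothesis serves only to make a descending chain of finite-dimensional vector spaces stabilize.

Section 3, which is not needed for Theorem A, removes both the additive constant and the binomial coefficients from the bounds of Quy and Maddox.

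**Theorem B.** *If $R$ is generalized weakly $F$-nilpotent, in particular if it is generalized Cohen–Macaulay, then*
$$\operatorname{Fte}(R)\le h_0+h_1+\dots+h_d .$$
*For any prescribed $d,h_0,\dots,h_d$, some generalized weakly $F$-nilpotent ring attains equality.*

The bound of [HQ2] can be smaller when $n_0$ is small and many $h_j$ are nonzero.

### Sources of ideas

Ma [Ma] used the modules $R^{1/q}/R$, together with the theory of Buchsbaum modules, in the $F$-injective case. Bhatt, Ma and Schwede [BMS] studied that case through the perfection, and observation (a) in Section 3 follows their idea. Stabilizing the images of Frobenius over a perfect field is classical; compare [HS]. The lemma below is a version for modules of Quy's argument for rings with nilpotent lower local cohomology [Q]. Its proof is the usual spectral sequence from local cohomology to Koszul cohomology, written out on elements.

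## 2. Proof of Theorem A

### A lemma on Koszul cohomology

Let $x=x_1,\dots,x_d$ be a system of parameters, and write $x^q=x_1^q,\dots,x_d^q$. Let $M$ be any $R$-module with a Frobenius action.

The Čech complex $(C^\bullet,\delta)$ of $M$ on $x$ computes $H^\bullet_{\mathfrak m}(M)$, and it is the same for $x$ and $x^q$. The rule $F(m/s)=F(m)/s^p$ induces the natural Frobenius action on $H^\bullet_{\mathfrak m}(M)$, which does not depend on $x$.

The Koszul complex has terms $K^i(x;M)=\bigoplus_{|I|=i}Me_I$, where $I\subseteq\{1,\dots,d\}$, and differential $\kappa=\sum_l x_le_l\wedge-$. Its cohomology is written $H^i(x;M)$, so $H^d(x;M)=M/(x)M$. Applying $F$ to coefficients gives a chain map $K(x;M)\to K(x^p;M)$.

**Lemma.** *Suppose $F^h$ kills $H^j_{\mathfrak m}(M)$ for all $j<d$. Then, for every system of parameters $x$, the map*
$$F^{dh}:H^{d-1}(x;M)\longrightarrow H^{d-1}(x^{p^{dh}};M)$$
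*is zero.*

*Proof.* Let $T(x;M)$ be the total complex of $T^{i,j}=K^i(x;C^j)$, with differential $\partial=\kappa+(-1)^i\delta$. For $j>0$ the row $K(x;C^j)$ is exact, because on each summand of $C^j$ some $x_l$ is invertible. So the projection $T(x;M)\to K(x;M)$ onto the row $j=0$ is a quasi-isomorphism. It commutes with $F$.

Say that $z\in T^n$ has *level $\le j$* if its components $z_t\in T^{n-t,t}$ vanish for $t>j$. If $z$ and $\partial z$ both have level $\le j$, then $\delta z_j=0$. The coefficients of $z_j$ then define elements of $H^j_{\mathfrak m}(M)$, which we call the *leading classes* of $z$. We have:

> $(*)$ If the leading classes vanish, then $z$ differs by a boundary from an element of level $\le j-1$.

Indeed, write $z_j=(-1)^{n-j}\delta u$ with $u\in T^{n-j,j-1}$, and subtract $\partial u$.

A cocycle of degree $d-1$ has level $\le d-1$. By $(*)$, each application of $F^h$ lowers this bound by one, modulo boundaries. After $d$ applications we reach level $\le-1$, that is, zero. ∎

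### The proof

**Step 1: routine reductions.** It suffices to treat full systems of parameters. Indeed, suppose $Q$ works for these, and let $y\in(x_1,\dots,x_s)^F$. As in [HKSY], Krull's intersection theorem gives
$$y^Q\in\bigcap_{n\ge1}(x_1^Q,\dots,x_s^Q,x_{s+1}^{nQ},\dots,x_d^{nQ})=(x_1^Q,\dots,x_s^Q).$$

We may also assume that $R$ has a perfect coefficient field. Write $\widehat R=k[[X_1,\dots,X_n]]/J$ and put $R'=\bar k[[X_1,\dots,X_n]]/(J)$. Then $R\to R'$ is faithfully flat and $\mathfrak mR'$ is the maximal ideal. So systems of parameters remain systems of parameters, and $H^j_{\mathfrak m}(R')=H^j_{\mathfrak m}(R)\otimes_RR'$ has finite length over $R'$ for $j<d$. Since $\mathfrak q^{[Q]}R'\cap R=\mathfrak q^{[Q]}$, any $Q$ that works for $R'$ works for $R$.

**Step 2: the module $N$.** Let
$$A=R/\sqrt0,\qquad S=\varinjlim\,(R\xrightarrow{F}R\xrightarrow{F}\cdots)=\bigcup_eA^{1/p^e},\qquad N=S/A .$$
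The $p$-th power map induces a Frobenius action on $N$. We claim that some $F^h$ kills $H^j_{\mathfrak m}(N)$ for all $j<d$.

Fix $j<d$ and put $H=H^j_{\mathfrak m}(R)$. Taking the direct limit of Čech complexes gives
$$H^j_{\mathfrak m}(S)=\varinjlim\,(H\xrightarrow{F}H\xrightarrow{F}\cdots).\tag{1}$$
Since $k$ is perfect, the images $F^e(H)$ are $k$-subspaces of $H$. Since $\dim_kH<\infty$, there is an $e$ with $F^e(H)=F^{e+n}(H)$ for all $n\ge0$.

Given $\eta$ at stage $n$ of (1), choose $\eta'\in H$ with $F^e\eta=F^{e+n}\eta'$. Then $\eta'$ at stage $0$ has the same image in the limit as $\eta$. Thus $H^j_{\mathfrak m}(R)\to H^j_{\mathfrak m}(S)$ is onto. This map factors through $H^j_{\mathfrak m}(A)$, so the first map in the exact sequence
$$H^j_{\mathfrak m}(A)\to H^j_{\mathfrak m}(S)\to H^j_{\mathfrak m}(N)\to H^{j+1}_{\mathfrak m}(A)$$
is onto too. Hence $H^j_{\mathfrak m}(N)$ embeds in $H^{j+1}_{\mathfrak m}(A)$, and so it is Artinian.

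Every element of $N$ is killed by some power of $F$. The same therefore holds for every Čech cochain of $N$, and so for every element of $H^j_{\mathfrak m}(N)$. The HSL theorem now proves the claim.

**Step 3: conclusion.** Let $x$ be any system of parameters and let $y\in(x)^F$. The sequence $0\to A\to S\to N\to0$ gives an exact sequence
$$H^{d-1}(x;N)\longrightarrow A/(x)A\longrightarrow S/(x)S,$$
and $F$ maps it compatibly to the corresponding sequence for $x^p$.

Taking $p^e$-th roots in a relation $y^{p^e}=\sum r_ix_i^{p^e}$ shows that $y$ maps to zero in $S/(x)S$. So its class in $A/(x)A$ comes from $H^{d-1}(x;N)$. By Step 2 and the Lemma, $F^{dh}$ kills this class. That is,
$$y^{p^{dh}}\in(x)^{[p^{dh}]}+\sqrt0 .$$
Choose $c$ with $(\sqrt0)^{[p^c]}=0$. Then $y^Q\in(x)^{[Q]}$ for $Q=p^{dh+c}$, which depends on neither $x$ nor $y$. Thus $((x)^F)^{[Q]}\subseteq(x)^{[Q]}$, and the reverse inclusion is trivial. This proves Theorem A. ∎

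## 3. Complement: proof of Theorem B

Assume that $H^j_{\mathfrak m}(R)/0^F$ has finite length for $j<d$. As in Step 1, it suffices to treat full systems of parameters. We do not extend the residue field here, because we want a bound in terms of the numbers $h_j$ of $R$ itself.

Define $S$ as before. Formula (1) holds for every $R$ and every $j$. It shows that the kernel of $H^j_{\mathfrak m}(R)\to H^j_{\mathfrak m}(S)$ is $0^F$.

**(a)** *If $a\in\mathfrak m$ and $j<d$, then $a^{1/p}$ kills $H^j_{\mathfrak m}(S)$.*

Take a class represented by $\eta$ at stage $n$ of (1). At a stage $e>n$, its product with $a^{1/p}$ is represented by $a^{p^{e-1}}F^{e-n}\eta$. For large $e$ this lies in $0^F$, because a power of $\mathfrak m$ kills $H^j_{\mathfrak m}(R)/0^F$. So it vanishes in the limit.

**(b)** *If $0\le j\le d$ and $z\in T^d(x;S)$ is a boundary of level $\le j$, then its leading classes in $H^j_{\mathfrak m}(S)$ vanish.*

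We prove this more generally with each $x_i$ allowed to be replaced by a $p$-power root in $S$. Such replacements do not change the Čech complex of $S$.

Fix $I$ with $|I|=d-j$. We must show that the coefficient of $e_I$ in $z$ is a Čech coboundary. Write $z=\partial w$, where $w$ has level $\le t$ and $t\le d-1$, and use induction on $t$. If $t<j$, then $z_j=\pm\delta w_{j-1}$, and we are done.

Suppose $t\ge j$. Then $w$ and $\partial w$ have level $\le t$, so $w$ has leading classes in $H^t_{\mathfrak m}(S)$. Put $x_i'=x_i^{1/p}$ for $i\in I$, and $x_i'=x_i$ otherwise. There is a chain map
$$\varphi:T(x;S)\to T(x';S),\qquad \varphi(b\,e_J)=\Big(\prod_{i\in I\setminus J}x_i^{(p-1)/p}\Big)\,b\,e_J .$$
It does not raise levels, and it fixes the coefficient of $e_I$.

Each $e_J$ occurring in $w_t$ has $|J|=d-1-t<|I|$, so $I\setminus J\ne\emptyset$. By (a), the leading classes of $\varphi(w)$ vanish. By $(*)$, $\varphi(z)=\partial w'$ for some $w'$ of level $\le t-1$. The induction hypothesis applied to $\varphi(z)$ proves (b).

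**The bound.** Let $y\in(x)^F$. Suppose its class in $R/(x)=H^d(T(x;R))$ is represented by a cocycle $z$ of level $\le j$. This always holds for $j=d$.

Since $y$ maps to zero in $S/(x)S$, the image of $z$ in $T(x;S)$ is a boundary. By (b), the leading classes of $z$ lie in $0^F$, so $F^{h_j}$ kills them. By $(*)$, the class of
$$y^{p^{h_j}}\in(x^{p^{h_j}})^F$$
is represented by a cocycle of level $\le j-1$ in $T(x^{p^{h_j}};R)$. Applying this for $j=d,d-1,\dots,0$ gives $y^Q\in(x)^{[Q]}$ with $Q=p^{h_0+\dots+h_d}$.

**Sharpness.** Given integers $a_0,\dots,a_d\ge0$, put $q_j=p^{a_j+\dots+a_d}$ and
$$P=k[[x_1,\dots,x_d]],\qquad R=P[y]/(y^{q_0},\,x_1y^{q_1},\dots,x_dy^{q_d}).$$
Grade $R$ by degree in $y$. Its component of degree $n$ is $P$ if $0\le n<q_d$. It is $P/(x_{j+1},\dots,x_d)$ if $q_{j+1}\le n<q_j$ with $0\le j<d$. These are Cohen–Macaulay $P$-modules of dimensions $d$ and $j$ respectively.

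So $H^d_{\mathfrak m}(R)$ lives in degrees $[0,q_d)$, and $H^j_{\mathfrak m}(R)$ lives in degrees $[q_{j+1},q_j)$ for $j<d$. Frobenius multiplies degrees by $p$, and it is injective on the degree-zero part $H^d_{(x)}(P)$. Hence $F^{a_j}$ kills $H^j_{\mathfrak m}(R)$ for $j<d$, and $h_d\le a_d$. In particular, $R$ is generalized weakly $F$-nilpotent.

On the other hand, $y$ is nilpotent, so $y\in(x)^F$. Since $R/(x)=k[y]/(y^{q_0})$, the relation $y^{p^e}\in(x)^{[p^e]}$ forces $p^e\ge q_0$. Therefore
$$\sum_j a_j\le\operatorname{Fte}(R)\le\sum_j h_j\le\sum_j a_j .$$
Thus $h_j=a_j$ for all $j$, and the bound is attained. ∎

For $d=1$ these examples are generalized Cohen–Macaulay. For larger $d$ they generally are not, and we make no claim of sharpness within that smaller class.

When all $h_j$ vanish, Theorem B recovers Ma's theorem [Ma] that parameter ideals in an $F$-injective generalized Cohen–Macaulay ring are Frobenius closed.
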